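\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Optimal intersective polynomials for symplectic groups, exceptional groups and the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g$ and every prime $\ell\ge5$, we realize $GSp_{2g}(\ell)$, and each of its extensions by a solvable group of order prime to $\ell-1$, as a Galois group over $\qq$ with all decomposition groups cyclic. For these groups, this answers the question of the least number of irreducible factors of an intersective polynomial with prescribed Galois group. We also answer it for the Monster, and for $G_2(\ell)$, $F_4(\ell)$ and $E_8(\ell)$ with $\ell$ large. For arbitrary finite groups we reduce the question to a bound on ramification indices. We also show that all finite groups have realizations with cyclic decomposition groups if all have realizations with abelian ones.
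\end{abstract}

\noindent\textbf{\textit{Keywords: }}Galois theory; intersective polynomials; decomposition groups; specialization; embedding problems.

\section{Introduction}

We call a monic polynomial in $\zz[X]$ \textit{intersective} if it has a root in $\qq_p$ for each prime $p$, but none in $\qq$. The polynomial $(X^2+X+1)(X^3-19)$ is an example. The Galois group of such a polynomial bounds the number of its irreducible factors from below, through the following notion.

\begin{defi}[$k$-covering]
Proper subgroups $U_1,\dots,U_k$ of a finite group $G$ form a \textit{$k$-covering} if $G$ is the union of their conjugates. The covering is \textit{faithful} if the intersection of all these conjugates is trivial. For non-cyclic $G$, the least $k$ for which a $k$-covering exists is denoted by $\gamma(G)$.
\end{defi}

\begin{prop}[Sonn \cite{Sonn}]\label{sonn}
A Galois extension of $\qq$ with group $G$ is the splitting field of a separable intersective polynomial with exactly $k$ irreducible factors if and only if $G$ has a faithful $k$-covering such that each decomposition group lies in a conjugate of one of its members.
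\end{prop}

This leads to the following problem, which is Question 1 of K\"onig's paper \cite{K}.

\medskip
\noindent\textbf{Question 1.} If $G$ has a faithful $k$-covering, is $G$ the Galois group of an intersective polynomial with exactly $k$ irreducible factors?
\medskip

The answer is positive, for all $k$ at once, if $G$ has a \textit{locally cyclic} realization over $\qq$, meaning one whose decomposition groups are all cyclic. Shafarevich's construction provides these for solvable groups, which is how Sonn settled that case. The two-factor question for $PGL_2(\ell)$, $AGL_2(\ell)$ and $AGSp_4(\ell)$ is treated in \cite{K}. Kim and K\"onig \cite{KK} then asked whether every finite group has a locally cyclic, or at least a locally abelian, realization. They found locally cyclic ones for groups such as $S_5$ and $PGL_2(7)$, and Arias-de-Reyna and K\"onig \cite{AK} did so for $GL_2(\ell)$. For symplectic groups of higher rank, there is earlier work on the related problem of tame realizations \cite{AV,BD}. Results on the Grunwald problem, such as Demeio's for solvable groups \cite{Dem}, prescribe finitely many decomposition groups, whereas here all of them matter.

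We prove the following unconditional results.
\begin{itemize}
\item[a)] For all $g\ge1$ and all odd primes $\ell$, the group $GSp_{2g}(\ell)$ has a locally cyclic realization (Theorem \ref{gsp}). For $\ell\ge5$, so does each of its extensions, split or not, by a solvable group of order prime to $\ell-1$ (Theorem \ref{ext}).
\item[b)] Question 1 has a positive answer for $G_2(\ell)$, $F_4(\ell)$ and $E_8(\ell)$ for all large primes $\ell$ (Theorem \ref{exc}), and for the Monster and the Thompson group (Theorem \ref{spor}).
\item[c)] For every non-abelian simple group $G$ with a rationally rigid generating tuple, the answer is positive for all $k>\gamma(G)$ (Corollary \ref{rigid}).
\end{itemize}
They rest on one principle: in a cover of the line with rational branch points, the local behaviour of a single fibre can be passed on to a fibre with full Galois group. The first fibre may lie over a branch point and have a very small Galois group. The principle can therefore be iterated, and we reach $GSp_{2g}(\ell)$ from a cyclic group in $2g$ steps. The analytic input is a theorem of Matthiesen, in the form used by Harpaz and Wittenberg \cite{HW} for the fibration method. Linear patterns in the primes were applied to ramification in specializations before, in \cite{BS}.

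We do not settle Question 1 in general, since it contains the inverse Galois problem. In Section \ref{all} we show that a positive answer for all finite groups would follow from a condition on ramification indices alone, studied by K\"onig, Neftin and Sonn \cite{KNS}. We also show there that the existence of locally cyclic realizations for all finite groups is equivalent to that of locally abelian ones.

\section{Existence results}

Let $\Gamma$ be the absolute Galois group of $\qq$, and $\Gamma_L$ that of a field $L$. For a prime $p$, let $\Gamma_p\le\Gamma$ be a decomposition group. Homomorphisms are continuous. The Frattini and Fitting subgroups of a finite group $G$ are written $\Phi(G)$ and $F(G)$.

\subsection{Prerequisites on specialization}

\begin{defi}\label{mod}
Let $G$ be finite, $\psi,\psi_0:\Gamma\to G$ homomorphisms and $n\ge1$. We call $\psi$ an \textit{$n$-modification} of $\psi_0$ if every prime $p$ satisfies one of the following:
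\begin{itemize}
\item[i)] the restrictions of $\psi$ and $\psi_0$ to $\Gamma_p$ are conjugate in $G$;
\item[ii)] $\psi$ is unramified at $p$;
\item[iii)] $p\equiv1 \bmod n$, and $\psi(\Gamma_p)$ is cyclic.
\end{itemize}
\end{defi}

This relation is transitive, and a modification of a locally cyclic homomorphism is locally cyclic.

Let $\rho:\Gamma_{\qq(t)}\to G$ be a homomorphism, viewed as a possibly disconnected $G$-cover of $\mathbb{P}^1_\qq$, and put $N=|G|$. For $t_0\in\qq$ outside the branch locus, $\rho_{t_0}:\Gamma\to G$ denotes the specialization. We also need Deligne's tangential version of it. Let $u\in\qq(t)$ be a uniformizer at any point $e\in\mathbb{P}^1(\qq)$. The cover becomes unramified over $\qq((u^{1/N}))$, and its reduction defines a homomorphism $\rho_{[u]}:\Gamma\to G$, up to conjugacy. This depends only on the leading term of $u$. Its image lies in a decomposition group over $e$, and hence normalizes an inertia group there. If $e$ is not a branch point, then $\rho_{[u]}=\rho_e$.

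The following is a special case of \cite[Conjecture 9.1]{HW}, which holds by \cite[Theorem 9.14]{HW}.

\begin{satz}[Matthiesen \cite{Mat}]\label{matt}
Let $a_1,\dots,a_s\in\qq$ be distinct, $b_1,\dots,b_s\in\qq^\times$, and $L|\qq$ a finite Galois extension. Let $S$ be a finite set of places containing $\infty$, the primes ramified in $L$ and the primes at which some $b_i$ is not a unit. For $v\in S$, let $t_v\in\qq_v$ be such that each $(t_v-a_i)/b_i$ is a norm from $(L\otimes\qq_v)^\times$. Then there is $t_0\in\qq$, arbitrarily close to $t_v$ for all $v\in S$, such that every prime $p\notin S$ at which some $t_0-a_i$ has positive valuation splits completely in $L$.
\end{satz}

\begin{satz}\label{spec}
Assume that all branch points of $\rho:\Gamma_{\qq(t)}\to G$ are rational. Let $u$ be a uniformizer at a rational point, and let $n\ge1$. Then for infinitely many $t_0\in\qq$, the specialization $\rho_{t_0}$ has the same image as $\rho$ and is an $n$-modification of $\rho_{[u]}$.
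\end{satz}

\begin{proof}
After a M\"obius transformation we may assume that $u=t$ and that $\infty$ is not a branch point. Let $a_1=0,a_2,\dots,a_s$ be distinct rational numbers including all branch points. Put $b_1=1$ and $b_i=-a_i$ for $i\ge2$. Let $k_0$ be the constant field of the extension cut out by $\rho$, and let $G^0$ be its geometric Galois group. Choose a finite Galois extension $L|\qq$ containing $k_0$, $\mu_{Nn}$ and the fields cut out by all $\rho_{[t-a_i]}$.

Let $S_0$ be a finite set of places containing $\infty$, the divisors of $Nn$ and the primes ramified in $L$. Enlarge it so that, away from $S_0$, the $a_i$ are integral with unit differences and the cover is \'etale outside the sections $t=a_i$. For $v\in S_0$ put $t_v=w_v^{N[L:\qq]}$, with $w_v\in\qq_v^\times$ small. Each $(t_v-a_i)/b_i$ is then an $[L:\qq]$-th power, and hence a norm.

For each conjugacy class of $G^0$, choose a further large prime $p$ split in $L$ and a place of $k_0$ above it. Choose $t_p\in\zz_p$, incongruent to all $a_i$ modulo $p$, whose Frobenius at this place lies in the given class. This is possible by Chebotarev's theorem for curves over finite fields. The norm conditions are automatic at these primes. Let $S$ be the union of $S_0$ with these primes, and take $t_0$ from Theorem \ref{matt}. Letting $t_\infty$ tend to $0$ gives infinitely many $t_0$.

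The group $\rho_{t_0}(\Gamma_{k_0})$ meets every class of $G^0$, so it equals $G^0$ by Jordan's lemma. Thus $\rho_{t_0}$ has the same image as $\rho$. It remains to check Definition \ref{mod}; compare \cite{KLN} for this type of local analysis.

Let $p\in S_0$. Then $t_0=w_0^N$ with $w_0\in\qq_p$ small. The normalized pullback of the cover under $t=w^N$ is \'etale at $w=0$, with fibre $\rho_{[t]}$. By Krasner's lemma, its fibres at $w_0$ and $0$ are isomorphic over $\qq_p$. This gives i).

Let $p\notin S_0$. If no $t_0-a_i$ has positive valuation at $p$, then ii) holds. This includes the primes of $S\setminus S_0$. Otherwise $t_0\equiv a_i$ modulo $p$ for some $i$, and $p$ splits in $L$, so that $p\equiv1 \bmod Nn$. By Abhyankar's lemma, the cover extends to an \'etale cover of $\zz_p[[w]]$, where now $w^N=t-a_i$. Its fibre at $w=0$ is split, because $\rho_{[t-a_i]}$ is trivial on $\Gamma_p$. By Hensel's lemma it is split over $\zz_p[[w]]$. Substituting $w=(t_0-a_i)^{1/N}$, we see that $\rho_{t_0}|_{\Gamma_p}$ factors through the Galois group of $\qq_p((t_0-a_i)^{1/N})|\qq_p$. This group is cyclic, since $\mu_N\subset\qq_p$. Hence iii) holds.
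\end{proof}

\begin{kor}\label{rigid}
Let $G$ be the group of a regular Galois extension of $\qq(t)$ with rational branch points, for instance one given by a rationally rigid tuple. Let $I\ne1$ be any one of its inertia groups.
\begin{itemize}
\item[a)] $G$ has a realization over $\qq$ in which each decomposition group is cyclic or conjugate to a subgroup of $N_G(I)$.
\item[b)] If $G$ is non-abelian simple, Question 1 has a positive answer for all $k>\gamma(G)$. The same holds for $k=\gamma(G)$ if a member of some $\gamma(G)$-covering contains $N_G(I)$.
\item[c)] If $I$ has prime order and $C_G(I)=I$, then $G$ has a locally cyclic realization.
\end{itemize}
\end{kor}

\begin{proof}
For a), apply Theorem \ref{spec} with $u$ a uniformizer at the branch point belonging to $I$. For b), use Proposition \ref{sonn}: the proper subgroup $N_G(I)$ can be appended to a covering any number of times, and all coverings of a simple group are faithful.

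For c), let $r=|I|$. Then $N_G(I)=I\rtimes A$ with $A\le(\zz/r\zz)^\times$, and $I\cong\mu_r$ as a $\Gamma$-module. So the $I$-component of $\rho_{[u]}$ is a cocycle with values in $\mu_r$. Replacing $u$ by $cu$ changes it by the Kummer cocycle of $c^{\pm1}$. As $H^1(\qq,\mu_r)=\qq^\times/\qq^{\times r}$, we can make it a coboundary. Then $\rho_{[u]}$ has cyclic image, and Theorem \ref{spec} applies.
\end{proof}

\subsection{The groups $GSp_{2g}(\ell)$}

Let $\ell$ be an odd prime and $\chi$ the mod-$\ell$ cyclotomic character. An orthogonal sum of symplectic representations over $\ff_\ell$, each with multiplier $\chi$ and of total dimension $2g$, defines a homomorphism to $GSp_{2g}(\ell)$ up to conjugacy. The simplest one is
\[
\rho^0=(\chi\oplus1)\perp\dots\perp(\chi\oplus1),
\]
whose image is cyclic of order $\ell-1$.

\begin{satz}\label{gsp}
Let $g,n\ge1$. There is a separable $f\in\qq[x]$ of degree $2g+1$ such that the representation $\Gamma\to GSp_{2g}(\ell)$ on the $\ell$-torsion of the Jacobian of $y^2=f(x)$ is surjective and is an $n$-modification of $\rho^0$. In particular, it is locally cyclic.
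\end{satz}

\begin{proof}
We apply Theorem \ref{spec} repeatedly, always with $G=GSp_{2g}(\ell)$, and use transitivity.

\textbf{Step 1: A product of elliptic curves.} Let $E_t$ be the curve $y^2=x(x+1)(x+t)$, which is smooth for $t\ne0,1,\infty$. At $t=0$ it has split multiplicative reduction, and $j(E_t)=256\,t^{-2}(1+O(t))$. With $u=t/16$, its Tate parameter is therefore $u^2(1+O(u))$. This is an $\ell$-th power in $\qq((u^{1/\ell}))$, so the tangential specialization of $E_t[\ell]$ at $u$ is $\chi\oplus1$.

For $i=1,\dots,g$ in turn, apply Theorem \ref{spec} to this $u$ and to
\[
E_{\lambda_1}[\ell]\perp\dots\perp E_{\lambda_{i-1}}[\ell]\perp E_t[\ell]\perp(\chi\oplus1)^{g-i},
\]
and call the resulting parameter $\lambda_i\in\qq\setminus\{0,1\}$. Then $E_{\lambda_1}[\ell]\perp\dots\perp E_{\lambda_g}[\ell]$ is an $n$-modification of $\rho^0$.

\textbf{Step 2: Gluing.} For $j=1,\dots,g$ we construct a curve $C_j:y^2=f_j(x)$, where $f_j$ has degree $2j+1$ and distinct rational roots, such that
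\begin{equation}\label{stage}
\Jac(C_j)[\ell]\perp E_{\lambda_{j+1}}[\ell]\perp\dots\perp E_{\lambda_g}[\ell]
\end{equation}
is an $n$-modification of $\rho^0$. Take $C_1=E_{\lambda_1}$. Given $f_j=c\prod_i(x-\alpha_i)$ with $j<g$, put $\lambda=\lambda_{j+1}$ and consider the family of genus $j+1$
\[
D_t:\quad y^2=f_j(x)(1+tx)(1+tx/\lambda).
\]
It is smooth away from $t=0,\infty,-1/\alpha_i,-\lambda/\alpha_i$, all of which are rational points.

Put $u=\lambda t/c$ and $w^2=u$. We determine the reduction of $D_t$ over $\qq[[w]]$. In the coordinate $x$, it is $C_j$. In the coordinate $X=tx$, the equation reads
\[
(wt^jy)^2=(X+1)(X+\lambda)\prod_i(X-t\alpha_i).
\]
The right side reduces to $X^{2j+1}(X+1)(X+\lambda)$, which gives $E_\lambda$. The $x$-line and the $X$-line meet at $z=X=0$, where $z=1/x$ and $zX=t$. Near this point $\eta=yz^{j+1}$ satisfies $\eta^2=z\cdot(\text{unit})$, so that $(w/\eta)^2=X\cdot(\text{unit})$. Hence the normalized model has a single ordinary double point there. Its special fibre consists of $C_j$ and $E_\lambda$, joined at one point.

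It follows that $\Jac(D_t)$ has good reduction over $\qq[[w]]$, with special fibre the principally polarized product $\Jac(C_j)\times E_\lambda$. Thus \eqref{stage} is the tangential specialization at $u$ of
\[
\Jac(D_t)[\ell]\perp E_{\lambda_{j+2}}[\ell]\perp\dots\perp E_{\lambda_g}[\ell].
\]
Theorem \ref{spec} yields a smooth member $C_{j+1}=D_{t_0}$ with the required properties.

\textbf{Step 3: Full image.} Write $f_g=(x-\alpha)h(x)$, and consider the family $y^2=(x-t)h(x)$. Its $\ell$-torsion is branched only at $\infty$ and at the roots of $h$, which are rational. Its geometric monodromy group is $Sp_{2g}(\ell)$, by a theorem of Yu \cite[Theorem 4.1]{Hall}. (The result is stated there over finite fields, which suffices by reduction modulo a good prime.) As $\chi$ is surjective, the image of $\Gamma_{\qq(t)}$ is $GSp_{2g}(\ell)$. The fibre at $t=\alpha$ is $C_g$, so Theorem \ref{spec} with $u=t-\alpha$ completes the proof.
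\end{proof}

\subsection{Extensions of $GSp_{2g}(\ell)$}

The congruence in Definition \ref{mod} allows us to solve embedding problems. The next lemma is a variant of the main lemma of Neukirch \cite{Neu}, and the use of two primes in it goes back to Shafarevich. We include a proof, since our fields contain $\mu_\ell$ and so violate Neukirch's hypothesis on roots of unity.

\begin{lemma}\label{neu}
Let $r$ be an odd prime, $L|\qq$ a finite Galois extension containing $\mu_r$ with group $\Delta$, and $M$ a simple $\ff_r[\Delta]$-module. Put $M'=\Hom(M,\mu_r)$, and assume that $H^1(\Delta,M')=0$ and $M\not\cong M'$.
\begin{itemize}
\item[a)] The map $H^2(\qq,M)\to\prod_pH^2(\qq_p,M)$ is injective.
\item[b)] Let $S$ be a finite set of primes containing those ramified in $L$, and let $y_v\in H^1(\qq_v,M)$ for $v\in S$. There is $x\in H^1(\qq,M)$ with $x_v=y_v$ for $v\in S$, such that each $p\notin S$ at which $x$ ramifies splits completely in $L$ and has $x(\Gamma_p)$ cyclic.
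\end{itemize}
\end{lemma}

\begin{proof}
The real place plays no role, as $r$ is odd. By assumption, $H^1(\qq,M')$ injects into $\Hom_\Delta(\Gamma_L,M')$. By Chebotarev's theorem it has no non-zero class that is locally trivial everywhere. So a) follows from Poitou--Tate duality \cite[\S8.6]{NSW}. For b) we first prove the following.

\textbf{Claim.} Let $T\supseteq S$ be finite, and let $z_v\in H^1(\qq_v,M)$ for $v\in T$. Let $x_1,\dots,x_s\in H^1(\qq,M)$ be unramified outside $T$ and define a surjection $\Gamma_L\to M^s$. Let $m_1,\dots,m_s\in M$. Then there are a prime $p\notin T$ split in $L$, a Frobenius element $\varphi$ at $p$ with $x_i(\varphi)=m_i$ for all $i$, and a class in $H^1(\qq,M)$ which restricts to the $z_v$, is ramified at $p$, and is unramified outside $T\cup\{p\}$.

Identify the groups $\mu_r$ and $\zz/r\zz$. Let $\Sigma\subseteq H^1(\qq,M')$ be the finite group of classes unramified outside $T$. It is a vector space over the field $D=\operatorname{End}_\Delta(M')$. As $M'$ is simple, a basis of $\Sigma$ defines a surjection $\Gamma_L\to M'^{\,d}$. As $M\not\cong M'$, the joint map $\Gamma_L\to M'^{\,d}\times M^s$ is surjective too. Fix $0\ne m\in M$. The $D$-linear maps $\Sigma\to M'$, followed by evaluation at $m$, give all homomorphisms $\Sigma\to\zz/r\zz$; for $d=1$, this is dual to the injectivity of the map $D\to M$ given by the action on $m$. So there is $\varphi\in\Gamma_L$ with $x_i(\varphi)=m_i$ for all $i$ and
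\[
\alpha(\varphi)(m)=-\sum_{v\in T}\langle z_v,\alpha_v\rangle\qquad(\alpha\in\Sigma),
\]
where $\langle\ ,\ \rangle$ is the local Tate pairing. By Chebotarev's theorem we may take for $\varphi$ a Frobenius element at a prime $p\notin T$. There is a ramified class $z_p\in\Hom(\Gamma_p,\ff_rm)$ whose pairing with any unramified class $\alpha$ is $\alpha(\varphi)(m)$. The family $(z_v)_{v\in T\cup\{p\}}$ is then orthogonal to $\Sigma$. Since $H^1_{ur}(\qq_p,M)$ is dual to $H^1(\qq_p,M')/H^1_{ur}(\qq_p,M')$, we can add an unramified class to $z_p$ so that the family is orthogonal to all classes unramified outside $T\cup\{p\}$. The Poitou--Tate sequence now gives the claim.

Use the claim to choose recursively classes $x_j$, primes $p_j$ and Frobenius elements $\varphi_j$, and put $s_j=x_j(\varphi_j)\in M$. At step $j$, take $T=S\cup\{p_1,\dots,p_{j-1}\}$ and require:
\begin{itemize}
\item $x_j$ restricts to $\frac12y_v$ for $v\in S$;
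\item for $i<j$, the class $x_j$ is unramified at $p_i$, and $x_j(\varphi_i)=x_i(\varphi_j)=-s_i$.
\end{itemize}
The surjectivity needed in the claim holds because $M$ is simple and $x_i$ is the only one of the classes ramified at $p_i$. As $M$ is finite, $s_i=s_j$ for some $i<j$. The class $x=x_i+x_j$ restricts to the $y_v$, ramifies outside $S$ only at $p_i$ and $p_j$, and satisfies $x(\varphi_i)=x(\varphi_j)=0$. Its image at each of these two primes is thus the image of tame inertia, which is cyclic.
\end{proof}

\begin{prop}\label{frat}
Let $E\to G$ be an epimorphism of finite groups whose kernel $N$ has odd order and lies in $\Phi(E)$. Let $\psi:\Gamma\to G$ be surjective. Assume that:
\begin{itemize}
\item[i)] for every prime $p$, the restriction $\psi|_{\Gamma_p}$ has a lift to $E$ with cyclic image;
\item[ii)] the fixed field of $\psi^{-1}(F(G))$ contains $\mu_r$ for no prime $r$ dividing $|N|$.
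\end{itemize}
Then $\psi$ lifts to a locally cyclic epimorphism $\Gamma\to E$.
\end{prop}

\begin{proof}
Put $n=|E|$. The group $N$ is nilpotent. We lift $\psi$ along the $E$-chief factors of $N$, preserving property i). All lifts are surjective, as $N\le\Phi(E)$. Let $M$ be the next factor, an elementary abelian $r$-group.

We first check the hypotheses of Lemma \ref{neu} for $L=K(\mu_n)$, where $K$ is the field cut out by any lift of $\psi$ to an intermediate quotient $\bar E$ of $E$. By Gasch\"utz's theorem, the preimage of $F(G)$ in $E$ is nilpotent, so it centralizes $M$. Since $\Delta\le\bar E\times(\zz/n\zz)^\times$, the preimage of $F(G)$ in $\Delta$ is nilpotent as well. Its Hall $r'$-subgroup is normal in $\Delta$. It acts trivially on $M$ and, by ii), through a non-trivial group of scalars on $M'$. Hence $H^1(\Delta,M')=0$ and $M\not\cong M'$.

By i) and Lemma \ref{neu}a), the current lift extends across $M$, say to $\psi'$. Take $K$ to be the field of $\psi'$, and let $S$ consist of the primes ramified in $L=K(\mu_n)$. For $v\in S$, the local lift given by i), reduced to the target of $\psi'$, differs from $\psi'|_{\Gamma_v}$ by a class $y_v$. Twist $\psi'$ by the class $x$ of Lemma \ref{neu}b). The result has property i) at $S$, and at all primes where it is unramified. At any other prime $p$, its local image is cyclic and $p\equiv1\bmod n$. Then $\qq_p^\times/\qq_p^{\times n}\cong(\zz/n\zz)^2$, so local class field theory gives a lift to a cyclic subgroup of $E$.
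\end{proof}

For split extensions we use Shafarevich's theorem in the form \cite[Theorem 9.6.7]{NSW}. It says that a split embedding problem over a Galois extension $K|\qq$, with kernel of prime power order, has a proper solution $K'$ with the following properties: the primes ramified in $K|\qq$ split completely in $K'|K$, and the primes ramified in $K'|K$ have cyclic decomposition group over $\qq$. In particular:
\begin{equation}\label{shaf}
\text{if $H$ has a locally cyclic realization and $P$ is nilpotent, so does $P\rtimes H$.}
\end{equation}

\begin{satz}\label{ext}
Let $\ell\ge5$ be a prime and $g\ge1$. Let $E$ be a finite group with a solvable normal subgroup $N$ of order prime to $\ell-1$, such that $E/N\cong GSp_{2g}(\ell)$. Then $E$ has a locally cyclic realization over $\qq$. The same holds for $\ell=3$ if $|N|$ is prime to $6$.
\end{satz}

\begin{proof}
We use induction on $|E|$. Suppose $N\not\le\Phi(E)$, and let $A/(N\cap\Phi(E))$ be a chief factor of $E$ with $A\le N$. By Gasch\"utz's theorem $A$ is nilpotent. One of its Sylow subgroups $P$ is not contained in $\Phi(E)$, so $E=PH$ for a proper subgroup $H$. The induction hypothesis applies to $H$, and $E$ is a quotient of $P\rtimes H$. So \eqref{shaf} gives the assertion.

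Now let $N\le\Phi(E)$, and take $\psi$ from Theorem \ref{gsp} with $n=|E|$. We check the conditions of Proposition \ref{frat}. By the Schur--Zassenhaus theorem, the image of $\rho^0$ lifts isomorphically to $E$. This gives a local lift with cyclic image in case i) of Definition \ref{mod}. In cases ii) and iii) such a lift exists as at the end of the preceding proof. Finally, $F(GSp_{2g}(\ell))$ contains the scalars. So the fixed field in question lies in a $PGSp_{2g}(\ell)$-extension, whose maximal abelian subfield is the quadratic subfield of $\qq(\mu_\ell)$. For an odd prime $r$, it can contain $\mu_r$ only if $r=\ell=3$.
\end{proof}

\begin{kor}
Let $E$ be as in Theorem \ref{ext}, and let $P$ be a finite nilpotent group on which $E$ acts. Then Question 1 has a positive answer for every quotient of $P\rtimes E$ and every $k$.
\end{kor}

This follows from \eqref{shaf} and Proposition \ref{sonn}. It applies to $PGSp_{2g}(\ell)$ and $AGSp_{2g}(\ell)$ for all $g$ and all odd $\ell$. It also applies to $GSp_{2g}(R)$ for every finite commutative local ring $R$ with residue field $\ff_\ell$, $\ell\ge5$.

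\subsection{The groups $G_2(\ell)$, $F_4(\ell)$ and $E_8(\ell)$}

Let $\mathbf G$ be the split simple algebraic group of one of these three types over $\ff_\ell$, with rank $d$ and Weyl group $W$. Put $G=\mathbf G(\ff_\ell)$. We use two results on subgroups.
\begin{itemize}
\item[(A)] There is a constant $c$ such that, for large $\ell$, every non-parabolic maximal subgroup of $G$ equals $\mathbf M(\ff_\ell)$ for a proper closed $\ff_\ell$-subgroup $\mathbf M$ with at most $c$ components, whose identity component $\mathbf M^\circ$ is reductive (possibly trivial). See \cite[Theorem 8]{LS}.
\item[(B)] A proper connected semisimple subgroup of $\mathbf G$ containing a regular unipotent element has type $A_1$. See \cite[Theorem 1.4]{TZ}, which builds on work of Saxl and Seitz.
\end{itemize}
Recall also that a regular unipotent element lies in a unique Borel subgroup. Its centralizer is unipotent, since $\mathbf G$ has trivial centre.

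\begin{lemma}\label{parab}
For large $\ell$, some $\gamma(G)$-covering of $G$ has a parabolic member.
\end{lemma}

\begin{proof}
Every element of $G$ lies in a proper parabolic subgroup or in a maximal torus, so $k:=\gamma(G)\le d+|W|$. Take a $k$-covering by maximal subgroups $M_1,\dots,M_k$. We may assume that none is parabolic, and write $M_i=\mathbf M_i(\ff_\ell)$ as in (A). The implied constants below are independent of $\ell$.

We claim that the members of rank $d$ already cover all semisimple elements. Let $\mathbf T$ be a maximal $\ff_\ell$-torus, and put $T=\mathbf T(\ff_\ell)$, so that $|T|\ge(\ell-1)^d$. For $x\in T$, the element $x^{c!}$ is conjugate into $\mathbf S(\ff_\ell)$, for a maximal $\ff_\ell$-torus $\mathbf S$ of some $\mathbf M_i^\circ$. There are $O(1)$ such tori up to conjugacy, and those of dimension less than $d$ have $O(\ell^{d-1})$ points. Each class of $G$ meets $T$ in at most $|W|$ elements. Moreover $T$ has $O(\ell^{d-1})$ non-regular elements, and the fibres of $x\mapsto x^{c!}$ on $T$ have size $O(1)$. For large $\ell$, some $x^{c!}$ is therefore regular and lies in a conjugate of such an $\mathbf S$ of dimension $d$. This conjugate is the connected centralizer of $x^{c!}$, which is $\mathbf T$. This proves the claim.

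Some member, say $M_1$, contains a regular unipotent element. For $\ell>c$, all unipotent elements of $M_1$ lie in the derived group of $\mathbf M_1^\circ$, which has type $A_1$ by (B). The non-trivial ones are conjugate in that algebraic group, so they are all regular in $\mathbf G$ and commute with no non-trivial semisimple element. It follows that $\mathbf M_1^\circ$ has rank $1<d$, and that each element of $M_1$ is semisimple or unipotent. The semisimple ones are covered by $M_2,\dots,M_k$. So we may replace $M_1$ by any proper parabolic subgroup.
\end{proof}

\begin{satz}\label{exc}
Let $\ell$ be a sufficiently large prime, and let $G$ be $G_2(\ell)$, $F_4(\ell)$ or $E_8(\ell)$. For every $k\ge\gamma(G)$ there is an intersective polynomial with Galois group $G$ and exactly $k$ irreducible factors.
\end{satz}

\begin{proof}
By \cite{FF}, \cite{GLY} and \cite{GM} respectively, $G$ has a rationally rigid triple in which one class is regular unipotent. Let $I$ be a corresponding inertia group. It lies in a unique Borel subgroup, and hence so does $N_G(I)$. Now apply Lemma \ref{parab} and Corollary \ref{rigid}b).
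\end{proof}

\subsection{The Monster and the Thompson group}

\begin{satz}\label{spor}
Let $G$ be the Monster or the Thompson group. For every $k\ge\gamma(G)$ there is an intersective polynomial with Galois group $G$ and exactly $k$ irreducible factors. The Thompson group even has a locally cyclic realization.
\end{satz}

\begin{proof}
The Thompson group has the rationally rigid triple $(2A,3A,19A)$ \cite{Hunt}, and its subgroups of order $19$ are self-centralizing \cite{Atlas}. So Corollary \ref{rigid}c) applies.

The Monster has the rationally rigid triple $(2A,3B,29A)$ \cite{Tho}. Let $I$ be an inertia group of order $29$. It is a Sylow subgroup, and its centralizer is cyclic of order $87$ \cite{Atlas}. A maximal subgroup of order divisible by $29$ is a group $3.Fi_{24}$, or is isomorphic to $PGL_2(29)$, or embeds in $PSL_2(59)$ \cite{DLP}. Only the first type has elements of order $87$. So every covering by maximal subgroups has a member $M=3.Fi_{24}$, and we may assume $I\le M$. The normal subgroup $Z$ of order $3$ in $M$ is centralized by $I$, so it is characteristic in $C_G(I)$. Therefore $N_G(I)\le N_G(Z)=M$, and Corollary \ref{rigid}b) applies.
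\end{proof}

\section{Reductions for arbitrary finite groups}\label{all}

In \cite{K}, Question 1 for certain affine groups is deduced from the existence of tame realizations. Here we obtain implications of this kind for all finite groups. A weak local condition on a large enough cover of $G$ forces a strong one on $G$. The prototype is Serre's observation that all finite groups have totally real realizations if all are Galois groups over $\qq$; see \cite{KM}.

\begin{lemma}\label{cover}
Let $G=\langle g_1,\dots,g_d\rangle$ be a finite group.
\begin{itemize}
\item[a)] There is an epimorphism $\tilde G\to G$ from a finite group, under which abelian subgroups have cyclic image and metacyclic subgroups have image with cyclic Sylow subgroups.
\item[b)] For every $B$ there is an epimorphism $\tilde G\to G$ from a finite group generated by $d$ elements of the same orders as the $g_i$, with the following property. If $I\trianglelefteq D\le\tilde G$, with $|I|\le B$ and $D/I$ cyclic, then $D$ has cyclic image in $G$.
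\end{itemize}
\end{lemma}

\begin{proof}
a) Let $F\to G$ be an epimorphism from a free profinite group, and let $U$ run through the open normal subgroups of $F$ in its kernel. Let $X_U$ be the set of $(x,y)\in F^2$ such that $yxy^{-1}\in\langle x\rangle U$ and the image of $\langle x,y\rangle$ in $G$ has a non-cyclic Sylow subgroup. These sets are closed and shrink with $U$. If none were empty, they would have a common point $(x,y)$, generating a closed metabelian subgroup of $F$. The Sylow subgroups of a closed subgroup of $F$ are free pro-$p$ groups \cite[\S7.7]{RZ}, so here they would be procyclic. This is a contradiction. Take $\tilde G=F/U$ with $X_U$ empty. If an abelian subgroup of $\tilde G$ had non-cyclic image, two of its elements would give a point of $X_U$. So both assertions hold.

b) Now let $F$ be the free profinite product of the cyclic groups $\langle g_i\rangle$. By \cite{HR}, every finite subgroup of $F$ lies in a conjugate $A$ of a free factor, and $A\cap A^y=1$ for $y\notin A$. Let $X_U$ be the set of $(x_1,\dots,x_B,y)\in F^{B+1}$ whose images generate a non-cyclic subgroup of $G$, and for which $\{x_1,\dots,x_B\}$ maps onto a subgroup of $F/U$ normalized by $y$. Again it suffices to exclude a common point of all $X_U$. At such a point, $I=\{x_1,\dots,x_B\}$ is a finite subgroup of $F$ normalized by $y$. If $I=1$, the tuple generates a procyclic group. Otherwise $I$ lies in some $A$ as above, and $I\le A\cap A^y$ forces $y\in A$. In both cases the image in $G$ is cyclic, a contradiction.
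\end{proof}

\begin{satz}\label{red}
Consider the following statements.
\begin{itemize}
\item[i)] For all $d$ and $e$ there is $B$ such that every finite group generated by $d$ elements of order dividing $e$ has a realization over $\qq$ with all ramification indices at most $B$.
\item[ii)] Every finite group has a realization over $\qq$ with abelian decomposition groups.
\item[iii)] Every finite group has a locally cyclic realization over $\qq$.
\item[iv)] Question 1 has a positive answer for all $G$ and $k$.
\end{itemize}
Then i) $\Rightarrow$ ii) $\Leftrightarrow$ iii) $\Rightarrow$ iv).
\end{satz}

\begin{proof}
Clearly iii) implies ii) and iv). Let $G$ have $d$ generators and exponent $e$. Under i), take the corresponding $B$ and realize the group $\tilde G$ of Lemma \ref{cover}b). Under ii), realize the group $\tilde G$ of Lemma \ref{cover}a). In either case the subextension with group $G$ is locally cyclic, which gives iii).
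\end{proof}

The realizations studied in \cite{KNS}, if they exist for all finite groups, give i) with $B=e$. Tameness alone gives almost as much as iii).

\begin{satz}
Assume that every finite group has a tamely ramified realization over $\qq$. Then every finite group $G$ has one in which all Sylow subgroups of all decomposition groups are cyclic. Moreover, $G$ has a locally cyclic realization over every number field $K$ containing $\mu_r$ for all primes $r$ dividing $|G|$.
\end{satz}

\begin{proof}
Tame decomposition groups are metacyclic, so the first assertion follows from Lemma \ref{cover}a). Apply it to $G^m$. For large $m$, one of the $m$ independent $G$-extensions is linearly disjoint from $K$. Its compositum with $K$ is a tame $G$-extension of $K$, whose decomposition groups still have cyclic Sylow subgroups.

Let $D$ be one of these groups, with inertia subgroup $I$, and let $I_r\ne1$ be a Sylow $r$-subgroup of $I$. Frobenius acts on $I_r$ by raising to the $q$-th power, where $q$ is the size of the residue field. As $\mu_r\subset K$, we have $q\equiv1\bmod r$, so $D$ acts on $I_r$ through an $r$-group. A Sylow $r$-subgroup of $D$ is cyclic and contains $I_r$, so this action is trivial. Thus $I$ is central in $D$, with cyclic quotient. Hence $D$ is abelian with cyclic Sylow subgroups, and so it is cyclic.
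\end{proof}

\end{document}
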